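\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\as}{\xrightarrow{\rm a.s.}}
\newcommand{\ang}{\operatorname{angle}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Conical Structure of\\ Critical Sample Eigen-Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shen, Shen, Zhu and Marron showed that when the spikes of a covariance matrix are comparable to the ratio of dimension to sample size, the leading sample eigenvectors settle on cones around the population eigenspaces. We give a short, self-contained proof. It uses one matrix $F$ of scaled inner products between population and sample eigenvectors. Comparing the spectra of $FF^T$ and $F^TF$ gives the sample eigenvalues. The diagonal of $F^TF$ gives the cone angles, and the identity $(FF^T)F=F(F^TF)$ gives the cone axes. The same lines cover distinct and repeated spikes, signal and noise eigenvectors, and growing and fixed sample sizes, all almost surely.
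\end{abstract}

\section{Introduction}

Principal Component Analysis (PCA) estimates the main directions of variation in a population by eigenvectors of a sample covariance matrix. Its accuracy depends on the sample size $n$, the dimension $d$ and the leading population eigenvalues $\lambda_j$, called spikes. Anderson (1963)~\cite{And} treated fixed $d$. Paul (2007)~\cite{Paul} found the limiting angles between sample and population eigenvectors when $d$ is proportional to $n$. Jung and Marron (2009)~\cite{JM} and Jung et al.\ (2012)~\cite{JSM} studied the High Dimension, Low Sample Size (HDLSS) setting, where $n$ is fixed. Shen et al.\ (2016)~\cite{SSM} showed that consistency is governed by whether $d/(n\lambda_j)$ tends to $0$ or to $\infty$.

Shen, Shen, Zhu and Marron (2013)~\cite{SSZM}, published in revised form as~\cite{SSZM16}, settled the critical case $d/(n\lambda_j)\to c\in(0,\infty)$. As $n\to\infty$, the $j$th sample eigenvector makes the angle $\arccos\{(1+c)^{-1/2}\}$ with the span of the population eigenvectors whose spikes share the limit $c$. Their proof derives the sample eigenvalues first. It then establishes three families of limits for row and column sums of squared eigenvector entries, and removes the tiers of spikes one at a time. The HDLSS case has a separate proof.

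Later work reaches parts of this result more directly, through the $n\times n$ dual covariance matrix. Wang and Fan (2017)~\cite{WF} transfer the dual eigenvector equation to the spike coordinates and split it into a leading term and an error. They obtain limit laws for sub-Gaussian data, but their spikes are simple and well separated, and their convergence is in probability or in distribution. Bernstein et al.\ (2026)~\cite{BG} and Gurdogan and Shkolnik (2026)~\cite{GS} obtain almost sure limits under weak distributional assumptions. They pass to the limit in the dual matrix, with $n$ fixed.

This paper proves Theorems 3.1, 3.2 and 4.1 of~\cite{SSZM} in full, and simplifies the argument in two ways. Firstly, eigenvalues and eigenvectors come together from one deterministic lemma with a proof of a few lines. There is no induction over tiers, expansion, resolvent or eigenvector perturbation theorem. Secondly, the lemma involves no limit in the dual matrix and its constants do not depend on $n$. It therefore treats tied spikes, all the noise eigenvectors and both asymptotic regimes at once. The only outside results used are Weyl's inequality and the Borel--Cantelli lemma.

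The ingredients have a history, and our contribution is the way they are combined. That the noise part of the dual matrix is nearly a multiple of the identity is the geometric representation of Hall et al.\ (2005)~\cite{HMN}. Its use for sample eigenvalues is standard~\cite{JM,YA,SSM}. Up to row scaling, our matrix $F$ is the top block of the matrix $W$ of~\cite{SSZM}. The proof there works with diagonal entries of $WW^T$ and $W^TW$, and keeping the off-diagonal entries is what removes the induction. For fixed $n$, the approximation of the leading block of $F^TF$ is essentially Theorem 2.2 of~\cite{GS}. Our associativity step is a matrix form of the transfer in~\cite{WF}, and is a residual identity of the kind used by Davis and Kahan (1970)~\cite{DK}.

The following example shows the mechanism with all errors set to zero.

\begin{example}[The cone angle from a right triangle]
Let $\mu_j$ be the $j$th sample eigenvalue divided by $d/n$, and let $F$ have entries $\sqrt{\mu_j}\ip{u_i}{\hat u_j}$, where $u_i$ runs over the spike directions and $\hat u_j$ over the sample eigenvectors. Suppose that exactly
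\[
FF^T=K=\diag(n\lambda_i/d),\qquad F^TF=\diag(\mu_j-1).
\]
Then $KF=F\diag(\mu_j-1)$. So each nonzero column of $F$ is an eigenvector of $K$, and its squared length is the eigenvalue, say $1/c$. The vector $\sqrt{\mu_j}\,\hat u_j$ is thus the hypotenuse of a right triangle. One leg has length $c^{-1/2}$ and lies in the matching population eigenspace. The other has length $1$ and lies in the noise space. The cosine of the cone angle is $(1+c)^{-1/2}$.
\end{example}

Section~\ref{sec:not} fixes the model. Sections~\ref{sec:grow} and~\ref{sec:fixed} state the theorems for growing and fixed sample size, and Section~\ref{sec:proofs} proves them.

\section{Assumptions and Notation}\label{sec:not}

Let $\Sigma=U\Lambda U^T$, where $U=[u_1,\dots,u_d]$ is orthogonal, $\Lambda=\diag(\lambda_1,\dots,\lambda_d)$ and $\lambda_1\ge\dots\ge\lambda_d=1$. Limits are taken either as $n\to\infty$ with $d=d(n)$, or as $d\to\infty$ with $n$ fixed. Two assumptions hold throughout.

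\begin{assumption}\label{as:gauss}
The columns of the $d\times n$ data matrix $X$ are independent $N(0,\Sigma)$ vectors.
\end{assumption}

\begin{assumption}\label{as:spike}
For a fixed number $m$ of spikes, $\lambda_m\to\infty$ and $\lambda_{m+1}\to1$.
\end{assumption}

In~\cite{SSZM} the second assumption is written $\lambda_m\gg\lambda_{m+1}\to\cdots\to\lambda_d=1$.

The $n\times d$ matrix $Z=X^TU\Lambda^{-1/2}$ has independent $N(0,1)$ entries. Its columns $S_1,\dots,S_d$ are the normalized population scores. Write $Z=[Z_1,Z_2]$ and $\Lambda=\diag(\Lambda_1,\Lambda_2)$, where the first blocks correspond to the $m$ spikes.

Let $\hat\lambda_1\ge\hat\lambda_2\ge\cdots$ be the eigenvalues of $\hat\Sigma=n^{-1}XX^T$, with orthonormal eigenvectors $\hat u_j$. Define the signal and noise spaces
\[
\mathbb S_{\rm sig}=\operatorname{span}\{u_i:i\le m\},\qquad
\mathbb S_{\rm noise}=\operatorname{span}\{u_i:i>m\}.
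\]
Angles lie in $[0,\pi/2]$, and the angle to a span of population eigenvectors is given by
\[
\cos^2\ang\bigl(\hat u_j,\operatorname{span}\{u_i:i\in H\}\bigr)=\sum_{i\in H}\ip{u_i}{\hat u_j}^2 .
\]
We write $\|\cdot\|$ for Euclidean and operator norms, and $\xi={\rm O}_{\rm a.s.}(e)$ if $\limsup|\xi/e|<\infty$ almost surely.

\section{Growing sample size asymptotics}\label{sec:grow}

Here $n\to\infty$, and the data sets for different $n$ may have any joint distribution. In both models below, $d/(n\lambda_m)$ has a positive limit while $\lambda_m\to\infty$. Hence $d/n\to\infty$, and $\min(n,d)=n$ eventually.

\subsection{Spike models with distinguishable eigenvalues}

\begin{enumerate}
\item[$\mathcal A$.] For $j\le m$, $d/(n\lambda_j)\to c_j$, where $0<c_1<\dots<c_m<\infty$.
\end{enumerate}

\begin{theorem}[\cite{SSZM}, Theorem 3.1]\label{th:distinct}
Under Assumptions~\ref{as:gauss}, \ref{as:spike} and $\mathcal A$, for $j\le m$,
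\begin{equation}
\frac{\hat\lambda_j}{\lambda_j}\as1+c_j,\qquad
|\ip{\hat u_j}{u_j}|\as(1+c_j)^{-1/2}.
\end{equation}
Moreover, uniformly in $m<j\le n$,
\begin{equation}\label{eq:noise}
\frac{n\hat\lambda_j}{d\lambda_j}\as1,\qquad
\ang(\hat u_j,\mathbb S_{\rm noise})\as0,\qquad
|\ip{\hat u_j}{u_j}|={\rm O}_{\rm a.s.}\{(n/d)^{1/2}\}.
\end{equation}
\end{theorem}

\subsection{Spike models with indistinguishable eigenvalues}

Split $\{1,\dots,m\}$ into fixed consecutive blocks $H_1,\dots,H_r$, called tiers, and put $\mathbb S_k=\operatorname{span}\{u_i:i\in H_k\}$.

\begin{enumerate}
\item[$\mathcal B$.] For $j\in H_k$, $d/(n\lambda_j)\to c_k$, where $0<c_1<\dots<c_r<\infty$.
\end{enumerate}

Conditions $\mathcal B1$--$\mathcal B3$ of~\cite{SSZM} amount to $\mathcal B$ and Assumption~\ref{as:spike}.

\begin{theorem}[\cite{SSZM}, Theorem 3.2]\label{th:tier}
Under Assumptions~\ref{as:gauss}, \ref{as:spike} and $\mathcal B$, for $j\in H_k$ and $k\le r$,
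\begin{equation}\label{eq:tier}
\frac{\hat\lambda_j}{\lambda_j}\as1+c_k,\qquad
\ang(\hat u_j,\mathbb S_k)\as\arccos\{(1+c_k)^{-1/2}\}.
\end{equation}
Moreover, \eqref{eq:noise} holds uniformly in $m<j\le n$.
\end{theorem}

Theorem~\ref{th:distinct} is the case in which every tier has one element.

\begin{remark}
The last lines of Theorems 3.2 and 4.1 in~\cite{SSZM} print $1$ as the limit of the angle to the noise space. This is a misprint for $0$, the value given in Theorem 3.1 and in the proof in Section 5.1 of that paper.
\end{remark}

\begin{remark}
The boundary cases $c_j\in\{0,\infty\}$ and the sample scores are the subject of separate propositions in~\cite{SSZM}. We do not treat them.
\end{remark}

\section{High dimension, low sample size asymptotics}\label{sec:fixed}

Now $n\ge m$ is fixed and $d\to\infty$. The limits are random, so almost sure statements require the data for different $d$ to be linked. As is implicit in~\cite{SSZM}, we take the score vectors $S_1,\dots,S_n$ to be the same for all $d$. This holds, for example, when $Z$ consists of the first $d$ columns of one infinite array.

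\begin{enumerate}
\item[$\mathcal C$.] For $j\le m$, $d/(n\lambda_j)\to c_j$, where $0<c_1\le\dots\le c_m<\infty$.
\end{enumerate}

Put $\mathbb C=\diag(c_1^{-1/2},\dots,c_m^{-1/2})$ and $\mathcal W=\mathbb CZ_1^TZ_1\mathbb C$. The eigenvalues $w_1\ge\dots\ge w_m$ of $\mathcal W$ are almost surely positive.

\begin{theorem}[\cite{SSZM}, Theorem 4.1]\label{th:hdlss}
Under Assumptions~\ref{as:gauss}, \ref{as:spike} and $\mathcal C$, for $j\le m$,
\begin{equation}\label{eq:hdlss}
\frac{\hat\lambda_j}{\lambda_j}\as\frac{c_j}{n}w_j+c_j,\qquad
\ang(\hat u_j,\mathbb S_{\rm sig})\as\arccos\{(1+n/w_j)^{-1/2}\}.
\end{equation}
Moreover, \eqref{eq:noise} holds for $m<j\le n$. In particular, $|\ip{\hat u_j}{u_j}|={\rm O}_{\rm a.s.}(d^{-1/2})$ for these $j$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

We prove Theorems~\ref{th:tier} and~\ref{th:hdlss} together. Section~\ref{sec:det} bounds the errors by a single number $\varepsilon$, and Section~\ref{sec:prob} shows that $\varepsilon\to0$. Sections~\ref{sec:big} and~\ref{sec:small} read off the conclusions for $j>m$ and for $j\le m$. Since $d/n\to\infty$ in both regimes, we may assume $m\le n<d$.

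\subsection{The matrix of scaled inner products}\label{sec:det}

Separate the signal and noise coordinates of the data:
\[
d^{-1/2}U^TX=\begin{pmatrix}A\\ B\end{pmatrix},\qquad
A=d^{-1/2}\Lambda_1^{1/2}Z_1^T,\qquad B=d^{-1/2}\Lambda_2^{1/2}Z_2^T .
\]
Put $\mu_j=n\hat\lambda_j/d$ and $M=\diag(\mu_1,\dots,\mu_n)$. By the singular value decomposition, there is an $n\times n$ orthogonal matrix $V$ with $d^{-1/2}XV=[\hat u_1,\dots,\hat u_n]M^{1/2}$. The $m\times n$ matrix $F=AV$ therefore has entries
\[
f_{ij}=\sqrt{\mu_j}\,\ip{u_i}{\hat u_j}.
\]
Since $VV^T=I_n$ and $V^T(A^TA+B^TB)V=M$, its two Gram matrices are
\begin{equation}\label{eq:gram}
FF^T=AA^T,\qquad F^TF=M-V^TB^TBV .
\end{equation}

\begin{lemma}\label{lem:det}
Let $K$ be a symmetric $m\times m$ matrix with eigenvalues $a_1\ge\dots\ge a_m\ge0$. Set $a_j=0$ for $m<j\le n$, and
\[
\varepsilon=\|AA^T-K\|+\|B^TB-I_n\| .
\]
Then, for every $j\le n$:
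\begin{enumerate}
\item[(a)] $|\mu_j-1-a_j|\le\varepsilon$;
\item[(b)] $\bigl|\sum_{i\le m}f_{ij}^2-a_j\bigr|\le2\varepsilon$;
\item[(c)] if $K=\diag(a_1,\dots,a_m)$, then $|a_i-a_j|\,|f_{ij}|\le2\varepsilon\sqrt{a_1+\varepsilon}$ for all $i\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:gram}, the numbers $\varepsilon_1=\|FF^T-K\|$ and $\varepsilon_2=\|F^TF-(M-I_n)\|$ add up to $\varepsilon$.

Weyl's inequality says that the $j$th largest eigenvalues of two symmetric matrices differ by at most the norm of their difference. The eigenvalues of $F^TF$ are those of $FF^T$ followed by $n-m$ zeros. So the $j$th of them is within $\varepsilon_1$ of $a_j$, and also within $\varepsilon_2$ of $\mu_j-1$. This proves (a).

Let $\Delta=\diag(a_1,\dots,a_n)$. By (a), $\|F^TF-\Delta\|\le\varepsilon_2+\varepsilon$. The diagonal entries give (b).

Finally, the matrix
\[
KF-F\Delta=(K-FF^T)F+F(F^TF-\Delta)
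\]
has norm at most $(\varepsilon_1+\varepsilon_2+\varepsilon)\|F\|=2\varepsilon\|F\|$, and $\|F\|^2=\|FF^T\|\le a_1+\varepsilon$. When $K=\diag(a_1,\dots,a_m)$, its $(i,j)$ entry is $(a_i-a_j)f_{ij}$. This proves (c).
\end{proof}

\subsection{Convergence of the error term}\label{sec:prob}

The only probabilistic input is a standard bound, see~\cite{Ver}. We include its usual proof.

\begin{lemma}\label{lem:gauss}
If $G$ is an $N\times p$ matrix with independent $N(0,1)$ entries and $0<t\le1$, then
\[
P\bigl(\|N^{-1}G^TG-I_p\|>2t\bigr)\le2\cdot9^p\,e^{-Nt^2/8}.
\]
\end{lemma}

\begin{proof}
Let $R=N^{-1}G^TG-I_p$. For a unit vector $y$, $y^TRy$ is an average of $N$ independent copies of $g^2-1$, with $g\sim N(0,1)$. For $|s|\le1/4$,
\[
\log \mathrm Ee^{s(g^2-1)}=-s-\tfrac12\log(1-2s)=\sum_{k\ge2}\frac{(2s)^k}{2k}\le2s^2 .
\]
Markov's inequality with $s=\pm t/4$ gives $P(|y^TRy|>t)\le2e^{-Nt^2/8}$.

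Take a maximal $\frac14$-separated set $\mathcal N$ of unit vectors. The open balls of radius $\frac18$ around its points are disjoint and lie in the ball of radius $\frac98$, so $|\mathcal N|\le9^p$. Each unit vector $x$ is within $\frac14$ of some $y\in\mathcal N$, and then
\[
|x^TRx-y^TRy|=|(x-y)^TR(x+y)|\le\tfrac12\|R\| .
\]
Hence $\|R\|\le2\max_{y\in\mathcal N}|y^TRy|$, and a union bound finishes the proof.
\end{proof}

Apply the lemma with $G=Z_2^T$, so that $N=d-m$ and $p=n$. Since $d/n\to\infty$, the bound is eventually below $e^{-dt^2/16}$, which is summable in either regime. By Borel--Cantelli, $\|d^{-1}Z_2Z_2^T-I_n\|\as0$. In the positive semidefinite order,
\[
d^{-1}Z_2Z_2^T\preceq B^TB\preceq\lambda_{m+1}\,d^{-1}Z_2Z_2^T .
\]
As $\lambda_{m+1}\to1$, it follows that $\|B^TB-I_n\|\as0$.

When $n\to\infty$, apply the lemma also with $G=Z_1$ and with $G=S_j$ for each $j\le n$. The bounds sum to $(2\cdot9^m+18n)e^{-nt^2/8}$, which is summable in $n$. So
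\begin{equation}\label{eq:lln}
n^{-1}Z_1^TZ_1\as I_m,\qquad \max_{j\le n}\bigl|n^{-1}\|S_j\|^2-1\bigr|\as0 .
\end{equation}

Now $AA^T=D^{1/2}(n^{-1}Z_1^TZ_1)D^{1/2}$, where $D=(n/d)\Lambda_1$. Thus $AA^T\as K$ for the following choice of $K$.
\begin{itemize}
\item Under $\mathcal B$, $K=\diag(a_1,\dots,a_m)$ with $a_j=1/c_k$ for $j\in H_k$, by \eqref{eq:lln}.
\item Under $\mathcal C$, $K=\mathcal W/n$ and $a_j=w_j/n$, because $Z_1$ does not change with $d$.
\end{itemize}
In both regimes, therefore, $\varepsilon\as0$. From here on we fix an outcome for which the limits of this subsection hold.

\subsection{The sample eigenvalues and eigenvectors with $j>m$}\label{sec:big}

Here $a_j=0$ and $1\le\lambda_j\le\lambda_{m+1}\to1$. Parts (a) and (b) of Lemma~\ref{lem:det} give, uniformly in $m<j\le n$,
\[
\frac{n\hat\lambda_j}{d\lambda_j}=\frac{\mu_j}{\lambda_j}\to1,\qquad
\sin^2\ang(\hat u_j,\mathbb S_{\rm noise})=\frac1{\mu_j}\sum_{i\le m}f_{ij}^2\to0 .
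\]
For the last claim we argue as in~\cite{SSZM}. The spectral decomposition of $\hat\Sigma$ gives
\[
\hat\lambda_j\ip{\hat u_j}{u_j}^2\le u_j^T\hat\Sigma u_j=\lambda_j\|S_j\|^2/n,
\qquad\text{so}\qquad
\frac dn\ip{\hat u_j}{u_j}^2\le\frac{\lambda_j}{\mu_j}\cdot\frac{\|S_j\|^2}{n}.
\]
If $n\to\infty$, the right side tends to $1$ uniformly in $j$, by \eqref{eq:lln}. If $n$ is fixed, it tends to the finite number $\|S_j\|^2/n$. This proves \eqref{eq:noise} in both regimes.

\subsection{The sample eigenvalues and eigenvectors with $j\le m$}\label{sec:small}

Parts (a) and (b) of Lemma~\ref{lem:det} give
\begin{equation}\label{eq:sig}
\frac{n\hat\lambda_j}{d}=\mu_j\to1+a_j,\qquad
\sum_{i\le m}\ip{u_i}{\hat u_j}^2=\frac1{\mu_j}\sum_{i\le m}f_{ij}^2\to\frac{a_j}{1+a_j}.
\end{equation}

Under $\mathcal C$ we have $a_j=w_j/n$ and $d/(n\lambda_j)\to c_j$, so \eqref{eq:sig} is \eqref{eq:hdlss}. This proves Theorem~\ref{th:hdlss}.

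Under $\mathcal B$, let $j\in H_k$, so that $a_j=1/c_k$. The first limit in \eqref{eq:sig} gives $\hat\lambda_j/\lambda_j\to c_k(1+1/c_k)=1+c_k$. If $i\le m$ lies outside $H_k$, then $a_i\ne a_j$, and part (c) of Lemma~\ref{lem:det} gives $f_{ij}\to0$. These finitely many terms drop out of the second limit in \eqref{eq:sig}, leaving
\[
\cos^2\ang(\hat u_j,\mathbb S_k)=\sum_{i\in H_k}\ip{u_i}{\hat u_j}^2\to\frac{1/c_k}{1+1/c_k}=\frac1{1+c_k}.
\]
This is \eqref{eq:tier}, and Theorems~\ref{th:tier} and~\ref{th:distinct} follow. \qed

\end{document}
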